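\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Necessary and Sufficient Conditions for a Path Integral Solution to the Wigner Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous potentials, in any dimension, for which the time-sliced path integral for the Wigner distribution keeps a bounded total variation on every time interval. The answer does not depend on the Gaussian widths given to the slices. For these potentials the slices converge to a countably additive signed measure on phase space paths, and the perturbation expansion converges absolutely. At zero width its sum is the Wigner kernel built from the Schr\"odinger propagator. The class is larger than the familiar one, a quadratic plus the Fourier transform of a finite measure: it contains $(1+|x|^2)^{\alpha/2}$ exactly when $\alpha<1$ or $\alpha=2$. For decaying potentials we also show that the exact Wigner evolution over any one time interval is bounded on $L^1$ if and only if the potential has an integrable Fourier transform. This excludes the Coulomb and square well potentials.
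\end{abstract}

\maketitle

\section{Introduction}

A classical distribution is carried along phase space paths, so its expectation values are ordinary integrals over paths. We ask when the same holds for the Wigner distribution \cite{Wigner} if the paths may have weights of either sign.

We work in $d$ dimensions, set $\hbar$ and the mass equal to one, and write $z=(x,p)$ and $\jb{x}=(1+|x|^2)^{1/2}$. A hat denotes the transform $\int e^{-i\beta\cdot p}(\cdot)\,dp$. The Wigner equation for a real potential $V$ is
\begin{subequations}\label{wig}
\begin{gather}
\partial_tW+p\cdot\nabla_xW=\Theta W,\qquad \widehat{\Theta W}=iD_x(\beta)\widehat W,\\
D_x(\beta)=V(x+\beta/2)-V(x-\beta/2).
\end{gather}
\end{subequations}
The Taylor series of $D_x$ gives the Liouville term and its quantum corrections.

The kernel of this equation can be built from two Schr\"odinger kernels \cite{Sels} or by time slicing in phase space \cite{Marinov}. Magpantay and Perez \cite{MP} used slices with Gaussian widths and argued that the two constructions have the same perturbation expansion, term by term. They proposed the expansion for any potential and did not study its convergence.

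Cameron \cite{Cameron} showed that Feynman's configuration space integral is not an integral against a measure of finite total variation. In phase space there is a known positive result. If $V$ is a quadratic plus the Fourier transform of a finite measure, the evolution is an average over paths with momentum jumps \cite{Maslov,Bertrand,Combe}. Signed particle methods rest on representations of this kind \cite{Wagner}. Shao and Xiong \cite{Shao} bound their variance from above, and admit singular potentials by restricting phase space to a compact set. Signed path measures also underlie the recent work \cite{Lim}, whose examples include the quartic oscillator. Sliced Schr\"odinger kernels converge pointwise for a larger class of bounded perturbations \cite{NT}, but this does not produce a measure on paths. To our knowledge, the existing conditions for a Wigner path measure are only sufficient.

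Here we find conditions that are necessary and sufficient. Section II defines the two kernels, and Section III states the classification. Section IV proves convergence and the equality of the kernels, and Section V proves necessity. Section VI treats decaying potentials and shows that the obstruction is already present in the exact kernel at a single time. We summarize in Section VII.

\section{The Wigner Kernel and Its Time-Sliced Path Integral}

Let $H_0=-\frac12\nabla^2$ and $U_t=e^{-itH}$, where $H$ is a self-adjoint realization of $H_0+V$. We use the reflection operators \cite{Royer}
\begin{equation}\label{refl}
(\Pi_z\psi)(y)=e^{2ip\cdot(y-x)}\psi(2x-y).
\end{equation}
A Schwartz function $f$ and its Weyl operator are related by $f(z)=2^d\Tr[\Op(f)\Pi_z]$. The matrix of $\Op(f)$ in the Hermite basis $h_m$ is rapidly decreasing. The Wigner kernel is the tempered distribution
\begin{equation}\label{G}
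\langle G_t(\cdot,z'),f\rangle=2^d\Tr[\Op(f)\,U_t\Pi_{z'}U_t^*].
\end{equation}
In the position representation this is the formula with two Schr\"odinger kernels used in \cite{Sels,MP}. The kernel equals a finite measure $G$ exactly when $U_t\Pi_{z'}U_t^*=\int\Pi_z\,G(dz)$ weakly. In that case $\|G\|\ge1$, where the norm of a measure is its total variation.

Now let $V$ be continuous, fix widths $a,b\ge0$, and put $\epsilon=t/N$. One slice is a kick followed by a drift,
\begin{subequations}\label{slice}
\begin{gather}
p_{j+1}=p_j+\eta_j,\qquad x_{j+1}=x_j+\epsilon p_{j+1}+\xi_j,\\
\widehat\kappa_{\epsilon,x}(\beta)=\exp\left[i\epsilon D_x(\beta)-\epsilon b|\beta|^2/4\right].
\end{gather}
\end{subequations}
Here $\eta_j$ has the signed distribution $\kappa_{\epsilon,x_j}$, and $\xi_j$ is a centered Gaussian of variance $\epsilon a/2$ in each component. This is the short-time element of \cite{MP}, exponentiated and with all quantum corrections kept. The relation $ab\epsilon^2=\hbar^2$ proposed there cannot hold at fixed widths as $\epsilon\to0$, and we do not impose it.

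The product of $N$ slices started at $z'$ is the sliced path integral $\mu_N$, defined on the step paths $z(s)=z_{\lfloor s/\epsilon\rfloor}$. Its total variation $Z_N(z')$ is the mass of the same product with $|\kappa|$ in place of $\kappa$. We set $Z_N=\infty$ if this product charges positions where $\kappa$ is not a finite measure. When $\kappa$ is finite it is real and has mass one, so $\|\kappa\|\ge1$.

\section{The Perturbation Expansion as a Sum over Jump Paths}

Consider potentials of the form
\begin{subequations}\label{A}
\begin{gather}
V(x)=V_0(x)+\int\left[\cos(k\cdot x+\theta(k))-\cos\theta(k)\right]\sigma(dk),\label{A1}\\
\int\left[\min(1,|k|)+|\sin\theta(k)|\right]\sigma(dk)<\infty .\label{A2}
\end{gather}
\end{subequations}
Here $V_0$ is a polynomial of degree at most two, $\sigma$ is a positive even measure on $\R^d\setminus\{0\}$, and $\theta$ is odd modulo $2\pi$. The measure $\sigma$ may be infinite. The decomposition is unique, because $e^{i\theta}\sigma$ is the Fourier transform of $V$ away from the origin.

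Let $\lambda_l$ be the distinct eigenvalues of the Hessian of $V_0$, let $Q_l$ be its eigenprojections, and put
\begin{equation}
\Omega(K)=\sum_l\int\min(1,|k\cdot Q_lK|)\,\sigma(dk).
\end{equation}
By dominated convergence, $V-V_0=o(|x|)$ and $\Omega(K)=o(|K|)$ at infinity. We call $V$ \emph{admissible} if it satisfies (\ref{A}) and
\begin{equation}\label{B}
\int_{|K|>1}e^{\lambda\Omega(K)}\sigma(dK)<\infty\qquad\text{for all }\lambda>0 .
\end{equation}
Given (\ref{A}), this holds if $\sigma$ is finite, and also if $\sigma$ has an exponential moment at infinity.

Define
\begin{equation}
w(x,k)=2\sin(k\cdot x+\theta(k)),\qquad \gamma(x)=\int|w(x,k)|\,\sigma(dk),
\end{equation}
and let $\nu_x$ be the image of $w(x,k)\sigma(dk)$ under $k\mapsto k/2$. Under (\ref{A}), $\nu_x$ is a finite measure that is norm continuous in $x$, and $iD_x(\beta)=i\beta\cdot\nabla V_0(x)+\widehat\nu_x(\beta)$.

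Let $J$ be a list of times $0<s_1<\dots<s_n<t$ and vectors $k_1,\dots,k_n$. Let $z^J$ start at $z'$, receive the momentum jump $k_i/2$ at time $s_i$, and otherwise solve
\begin{equation}\label{sde}
dx=p\,ds+\sqrt{a/2}\,dB_1,\qquad dp=-\nabla V_0(x)\,ds+\sqrt{b/2}\,dB_2,
\end{equation}
where $B=(B_1,B_2)$ is a standard Brownian motion. For a bounded path functional $F$, the expansion in powers of $V-V_0$ is
\begin{equation}\label{series}
\mu(F)=\sum_{n\ge0}\E\int_{s_1<\dots<s_n}F(z^J)\prod_{i=1}^nw(x^J(s_i),k_i)\,\sigma(dk_i)\,ds_i .
\end{equation}
For $F=f(z(t))$ this is the expansion of \cite{MP}, with all powers of $\hbar$ summed at each vertex. Let $Z(z')$ be the same sum with $F=1$ and $|w|$ in place of $w$. A path determines its jumps, so when $Z$ is finite, $\mu$ is a signed measure of total variation $Z$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $V$ be real and continuous, with no assumption on its growth, and let $a,b\ge0$.}

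\emph{(i) Let $V$ be admissible and $t>0$. For every $z'$ we have $Z_N(z')\to Z(z')$, and $\mu_N(F)\to\mu(F)$ for every bounded $F$ that is continuous in the Skorokhod topology. For each $\lambda>0$ there is a $C$ with $Z_N(z')\le Ce^{\lambda|z'|}$ for all $N$ and $z'$. If $a=b=0$, the distribution of $z(t)$ under $\mu$ is $G_t(\cdot,z')$.}

\emph{(ii) Conversely, suppose that for one nonzero $W_0\in L^1$,}
\begin{equation}\label{hyp}
\liminf_{N\to\infty}\int|W_0(z')|\,Z_N(z')\,dz'<\infty .
\end{equation}
\emph{If this holds for one $t>0$, then $V$ satisfies (\ref{A}). If it holds for all $t>0$, then $V$ is admissible.}

\emph{(iii) For every $V$ satisfying (\ref{A}), including the case $\|\sigma\|=\infty$,}
\begin{equation}\label{cost}
e^{4t\|\sigma\|/\pi}\le\sup_{z'}Z(z')\le e^{2t\|\sigma\|}.
\end{equation}

By (iii), the class treated in \cite{Maslov,Bertrand,Combe} is exactly the one for which the variation is bounded uniformly in the starting point. When $\hbar$ is restored, both exponents in (\ref{cost}) are divided by $\hbar$. No choice of widths changes these conclusions. This differs from coherent state integrals, where a Wiener regularization produces a measure for a wide class of Hamiltonians \cite{DK}.

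As examples, no polynomial of degree three or more satisfies (\ref{A}). Neither does $\jb{x}^\alpha$ with $\alpha\ge1$ and $\alpha\ne2$, since it is not a quadratic plus $o(|x|)$. For $\alpha<1$, $\alpha\neq0$, we have
\begin{equation}
\jb{x}^\alpha=1+\frac1{\Gamma(-\alpha/2)}\int_0^\infty(e^{-u|x|^2}-1)\,e^{-u}u^{-1-\alpha/2}\,du .
\end{equation}
Here $\sin\theta=0$, and $\sigma$ is a mixture of Gaussians with $\int|k|e^{|k|/2}\sigma(dk)<\infty$. So $\jb{x}^\alpha$ is admissible, although $\sigma$ is infinite when $0<\alpha<1$. For the same exponents, $|x|^\alpha$ has $\sigma\propto|k|^{-d-\alpha}dk$ and $\Omega\propto|K|^\alpha$. It satisfies (\ref{A}) and violates (\ref{B}).

\section{Non-Perturbative Equivalence of the Two Kernels}

We prove part (i). Assume at first only (\ref{A}). Then
\begin{equation}\label{kap}
\kappa_{\epsilon,x}=g*\sum_{n\ge0}\frac{\epsilon^n}{n!}\,\nu_x^{*n},
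\end{equation}
where $g$ is the Gaussian with mean $-\epsilon\nabla V_0(x)$ and variance $\epsilon b/2$, or a point mass if $b=0$.

The number $\prod_j\epsilon^{n_j}/n_j!$ is the volume of the set of ordered times of which $n_j$ fall in slice $j$. Hence $\mu_N$ is also given by (\ref{series}), with $z^J$ replaced by its approximation $z_N^J$ through the kicks and drifts (\ref{slice}), driven by the same $B$. Each $w$ is evaluated at the start of its slice. Equation (\ref{sde}) is linear with additive noise, so for fixed $J$ and $B$ we have $z_N^J\to z^J$ in the Skorokhod topology and $x_N^J\to x^J$ uniformly. Let $Z_N^\sharp\ge Z_N$ be the discrete series with $F=1$ and $|w|$ in place of $w$.

\emph{Cancellation within a slice is negligible.} We claim that
\begin{equation}\label{lsc}
\liminf_NZ_N(z')\ge Z(z').
\end{equation}
The measure $\nu_x$ has no atom at the origin. So we can choose $\varphi\in C_c^\infty$ with $|\varphi|\le1$, with $\varphi=1$ near $0$, and with $\nu_x(\varphi)$ arbitrarily close to $\|\nu_x\|$. Then $g(\varphi)=1-o(\epsilon)$ and $(g*\nu_x)(\varphi)\to\nu_x(\varphi)$, which gives
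\begin{equation}
\|g+\epsilon g*\nu_x\|=1+\epsilon\|\nu_x\|-o(\epsilon).
\end{equation}
By norm continuity of $\nu_x$, this is uniform for $|x|\le R$. We also have $|g+\epsilon g*\nu_x|\le g+\epsilon g*|\nu_x|$ as measures. Hence $|\kappa_{\epsilon,x}|$ differs by $o(\epsilon)$ in norm from (\ref{kap}) with $|\nu_x|$ in place of $\nu_x$.

Restrict the products of these two positive kernels to paths with $|x_j|<R$. Every factor then has norm at most $e^{C\epsilon}$, so the two masses differ by $N\,o(\epsilon)=o(1)$. Fatou's lemma, followed by $R\to\infty$, gives (\ref{lsc}).

\emph{A majorant for all $N$.} Now assume (\ref{B}) as well. Uniformly in $N$, the path without jumps is bounded by $Y=C(1+|z'|+\sup_{s\le t}|B|)$. A jump $k$ displaces later positions by $\sum_lc_lQ_lk$ with $|c_l|\le C$.

Fix $r\le1$. Call a jump small if $|k|\le r$ and large otherwise, and put $\delta=\int_{|k|\le r}|k|\,\sigma(dk)$. Suppose $J$ has $n_1$ small jumps and has large jumps $K_1,\dots,K_{n_2}$. For a large jump we use $|w|\le2$. For a small jump $k$ we use
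\begin{equation}\label{major}
|w|\le C\Big[|\sin\theta(k)|+|k|(Y+n_1)+\sum_{j,l}\min(1,|k\cdot Q_lK_j|)\Big].
\end{equation}
These bounds do not depend on $N$, on the times, or on the values of the other small jumps. The integral of (\ref{major}) over $|k|\le r$ is at most
\[
u=C\Big[1+\delta(Y+n_1)+\sum_j\Omega(K_j)\Big],
\]
with $C$ independent of $r$. The times and the ordering of the two kinds of jump contribute $t^{n_1+n_2}/(n_1!\,n_2!)$. Since $(tu)^{n_1}/n_1!\le4^{-n_1}e^{4tu}$, the majorant has total integral at most
\begin{equation}\label{sum}
\E\,e^{4tC(1+\delta Y)}\;\sum_{n_1\ge0}\Big(\frac{e^{4tC\delta}}4\Big)^{n_1}\exp\Big(2t\int_{|K|>r}e^{4tC\Omega(K)}\sigma(dK)\Big).
\end{equation}
We have $\delta\to0$ as $r\to0$. So for small $r$, (\ref{sum}) is finite and is at most a constant times $e^{\lambda|z'|}$. Dominated convergence gives $\mu_N(F)\to\mu(F)$ and $Z_N^\sharp\to Z$. With (\ref{lsc}), this gives $Z_N\to Z$. The same majorant shows that $\mu(F)$ is continuous as $a,b\to0$.

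\emph{Identification of the kernel.} Let $a=b=0$. Equation (\ref{refl}) gives
\begin{equation}\label{conj}
e^{-i\epsilon V}\Pi_{x,p}e^{i\epsilon V}=\int\Pi_{x,p+\eta}\,\kappa_{\epsilon,x}(d\eta),\qquad
e^{-i\epsilon H_0}\Pi_{x,p}e^{i\epsilon H_0}=\Pi_{x+\epsilon p,p}.
\end{equation}
Indeed, both sides of the first identity multiply $(\Pi_{x,p}\psi)(y)$ by $\widehat\kappa_{\epsilon,x}(2x-2y)$. With $U^{(N)}=(e^{-i\epsilon H_0}e^{-i\epsilon V})^N$, Fubini's theorem gives
\begin{equation}
U^{(N)}\Pi_{z'}U^{(N)*}=\int\Pi_{z(t)}\,d\mu_N .
\end{equation}
Since $V$ is continuous and $V\ge-C\jb{x}^2$, the operator $H_0+V$ is essentially self-adjoint on $C_c^\infty$. Trotter's formula then gives $U^{(N)}\to U_t$ strongly (see \cite{RS}, Theorem X.38 with its corollary, and Theorem VIII.31). Matrix elements of $\Pi_z$ are bounded and continuous in $z$, so we may pass to the limit on both sides. We obtain $U_t\Pi_{z'}U_t^*=\int\Pi_{z(t)}\,d\mu$, which completes (i).

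\section{Necessity of the Conditions on the Potential}

We will use an elementary inequality. If $\Sigma$ is a bounded set of positive measure in a Euclidean space, then for all $\xi$ and $\phi$,
\begin{equation}\label{sin}
\int_\Sigma|\sin(\xi\cdot y+\phi)|\,dy\ge c_\Sigma\min(1,|\xi|).
\end{equation}
It holds because the part of a fixed ball where the integrand is below $u\min(1,|\xi|)$ has volume $O(u)$, uniformly in $\xi$ and $\phi$.

Assume (\ref{hyp}). There is a bounded set $\mathcal E$ of positive measure on which $|W_0|$ is bounded below, and we may replace $W_0$ by its indicator. We work along a subsequence on which $\int_{\mathcal E}Z_N\le C$.

\emph{Step 1. The kicks are nearly positive on a set of positive measure.} Put $r_\epsilon(x)=(\|\kappa_{\epsilon,x}\|-1)/\epsilon\ge0$, and let $W_j$ be the signed distribution after $j$ slices. Adding the increases in total variation over the slices gives
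\begin{equation}\label{incr}
\|W_j\|_1\le C,\qquad \epsilon\sum_{j<N}\int r_\epsilon|W_j|\,dz\le C .
\end{equation}
Since $|\widehat\kappa|\le1$, we also have $\|W_j\|_2\le\|W_0\|_2$.

Choose $f=\chi(x)\varphi(p)$ with $\chi,\widehat\varphi\in C_c^\infty$ and $\int fW_0=1$. A kick changes $f$ by $O(\epsilon)$ in the supremum norm, because $\widehat\kappa=1+O(\epsilon)$ on compact sets of $(x,\beta)$. A drift also changes $f$ by $O(\epsilon)$. All intermediate distributions have variation at most $C$. Hence $|\int fW_j|\ge1/2$ for $j\epsilon\le\tau$, with $\tau>0$ independent of $N$. For such $j$ and any $L$,
\begin{equation}
\frac12\le\|f\,1_{\{r_\epsilon\le L\}}\|_2\|W_0\|_2+\frac{\|f\|_\infty}L\int r_\epsilon|W_j|\,dz .
\end{equation}
If $r_\epsilon\to\infty$ almost everywhere, the first term on the right tends to zero, and a large $L$ contradicts (\ref{incr}). So there are a constant $\Lambda$ and a bounded set $\Sigma\subset\R^d$ of positive measure on which $\liminf r_\epsilon<\Lambda$.

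\emph{Step 2. At these points the kick is generated by a force and a finite measure.} The argument is of L\'evy--Khintchine type; compare Faraut's work on semigroups of complex measures \cite{Faraut}. Fix $x\in\Sigma$. Along a sequence $\epsilon\to0$, the negative part of $\kappa=\kappa_{\epsilon,x}$ has mass at most $\Lambda\epsilon/2$.

The function $A(\beta)=\int(e^{-i\beta\cdot\eta}-1)\kappa^+(d\eta)$ differs from $\widehat\kappa-1$ by at most $\Lambda\epsilon$. It is therefore $O(\epsilon)$ for $|\beta|\le1$. The inequality
\[
|e^{inu}-1-n(e^{iu}-1)|\le n^2(1-\cos u)
\]
gives $|A(n\beta)|\le(n+n^2)|A(\beta)|$. Thus $|\widehat\kappa-1|\le C\epsilon\jb\beta^2$ for all $\beta$.

It follows that $|D_x(\beta)|\le C\jb\beta^2$. It also follows that $(\kappa-\delta_0)/\epsilon\to\mathcal N_x+\frac b4\nabla^2\delta_0$ as tempered distributions, where $\widehat{\mathcal N}_x=iD_x$. For $0\le\varphi\in C_c^\infty(\R^d\setminus\{0\})$ we get $\mathcal N_x(\varphi)\ge-\frac\Lambda2\sup\varphi$. Since $\mathcal N_x$ is odd, reflecting $\varphi$ gives the matching upper bound.

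Away from the origin, $\mathcal N_x$ is therefore an odd measure $\nu_x$ of norm at most $\Lambda$. The difference $iD_x-\widehat\nu_x$ is an odd polynomial of at most quadratic growth, so
\begin{equation}\label{LK}
iD_x(\beta)=ic_x\cdot\beta+\widehat\nu_x(\beta),\qquad\|\nu_x\|\le\Lambda,\qquad x\in\Sigma .
\end{equation}

\emph{Step 3. Reconstruction of the potential.} Equation (\ref{LK}) gives $V(2x-y)-V(y)=O(\jb y)$. Composing two reflections gives $V(y+2x-2\tilde x)-V(y)=O(\jb y)$ for $x,\tilde x\in\Sigma$. Choose $d$ independent differences $2x-2\tilde x$ and step along the lattice they generate. By continuity, $V=O(\jb y^2)$.

So $V=\int e^{ik\cdot x}v(dk)$ for a tempered distribution $v$. Equation (\ref{LK}) says that, away from $k=0$, $\operatorname{Im}(e^{ik\cdot x}v)$ is a measure with norm bounded uniformly on $\Sigma$. We have
\begin{equation}
\sin(k\cdot(x-\tilde x))\,v=e^{-ik\cdot\tilde x}\operatorname{Im}(e^{ik\cdot x}v)-e^{-ik\cdot x}\operatorname{Im}(e^{ik\cdot\tilde x}v).
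\end{equation}
For each $k\ne0$, some pair in $\Sigma$ makes the sine nonzero. Hence $v$ is a locally finite measure $e^{i\theta}\sigma$ away from the origin, and $\gamma$ is bounded on $\Sigma$.

Integrating $\gamma$ over $\Sigma$ and using (\ref{sin}) shows that $\min(1,|k|)$ is $\sigma$-integrable. So is $|\sin\theta|$, which is at most $|\sin(k\cdot x+\theta)|+|\sin(k\cdot x)|$. The difference between $V$ and the integral in (\ref{A1}) has Fourier transform supported at the origin and grows at most quadratically. This proves (\ref{A}).

\emph{Step 4. The moment condition.} Suppose (\ref{hyp}) holds for all $t$. By (\ref{lsc}) and Fatou's lemma, $\int_{\mathcal E}Z<\infty$ for all $t$.

Restrict the jumps to a set $\mathcal K$ of finite $\sigma$-measure, and put $\gamma_{\mathcal K}(x)=\int_{\mathcal K}|w|\,d\sigma$. The ordinary Markov process that jumps with intensity $|w(x,k)|\sigma(dk)$, $k\in\mathcal K$, gives $J$ the density $\prod_i|w|\,\exp(-\int\gamma_{\mathcal K}\,ds)$. Write $\E_{\mathcal K}$ for its expectation. Jensen's inequality gives
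\begin{equation}\label{jensen}
\sum_n\int\prod_i|w|\,\sigma(dk_i)\,ds_i=\E_{\mathcal K}\exp\int\gamma_{\mathcal K}(x(s))\,ds\ge\exp\E_{\mathcal K}\int\gamma_{\mathcal K}(x(s))\,ds .
\end{equation}

Take $t\ge2$. In $\int_{\mathcal E}Z$, keep only the event $\sup|B|\le1$, on which the path $x^\emptyset$ without jumps is bounded. Keep only lists that begin with a jump $|K|>1$ at a time $s_0<1$ and continue with jumps in $\mathcal K=\{\rho<|k|\le1\}$. Apply (\ref{jensen}) on $(s_0,t)$, with $B$ fixed.

Since $\int_{|k|\le1}|k|\,d\sigma<\infty$, the function $\gamma_{\mathcal K}$ is Lipschitz and the later jumps cause a bounded mean displacement. Both bounds are uniform in $\rho$ and $K$. At the cost of a constant, we may therefore evaluate $\gamma_{\mathcal K}$ on the path that has only the first jump. Use $|\sin(\phi+h)|\ge|\sin h|-|\sin\phi|$ and let $\rho\to0$. The exponent in (\ref{jensen}) is then at least
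\begin{equation}\label{expo}
2\int_{|k|\le1}\sigma(dk)\int_0^{t-1}|\sin h(s)|\,ds-C_t,\qquad h(s)=\sum_lc_l\frac{\sin(s\sqrt{\lambda_l})}{\sqrt{\lambda_l}},
\end{equation}
where $c_l=k\cdot Q_lK/2$ and the quotient is read as an entire function of $\lambda_l$.

The derivative $h'=\sum_lc_l\cos(s\sqrt{\lambda_l})$ lies in the direct sum of the solution spaces of $y''=-\lambda_ly$. This space is finite dimensional and translation invariant. Let $M=\max|h'|$ on a unit interval. Equivalence of norms gives $|h''|\le CM$ on that interval. It also gives $M\ge c\max_l|c_l|$, because $|y|+|y'|$ is bounded below for $y=\cos(s\sqrt{\lambda_l})$.

So $M/2\le|h'|\le M$ on a subinterval of fixed length. Changing variables to $h$ there, we find that the integral of $|\sin h|$ over the unit interval is at least $c\min(1,M)$. The constants depend only on the $\lambda_l$. The region $|k|>1$ contributes a bounded amount to $\Omega$, so (\ref{expo}) is at least $c\lfloor t-1\rfloor\Omega(K)-C_t$.

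It remains to include the weight of the first jump. The phase $K\cdot x^\emptyset(s_0)$ is affine in $z'$. Its gradient has length at least $c|K|$, because the flow is invertible. By (\ref{sin}),
\begin{equation}
\int_{\mathcal E}Z(z')\,dz'\ge c_t\int_{|K|>1}e^{c\lfloor t-1\rfloor\Omega(K)}\sigma(dK),\qquad c_t>0.
\end{equation}
Since $t$ is arbitrary, (\ref{B}) follows. This proves (ii).

\emph{Proof of (iii).} The upper bound follows from $|w|\le2$. For the lower bound, use (\ref{jensen}) with $\mathcal K=\{|k|>\rho\}$, averaging also over $B$ and over $z'$ uniform in a ball of radius $L$.

The Markov process preserves Lebesgue measure, since the flow does and the jump rate is independent of $p$. Its density therefore never exceeds the inverse volume of the ball. Its displacement from the flow of $V_0$ is bounded in probability, uniformly in $z'$. As $L\to\infty$, it therefore lies with probability tending to one in the image of the ball, an ellipsoid of the same volume. These two facts show that its law at time $s$ is within $o(1)$, in total variation, of the uniform law on that ellipsoid.

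The mean of $|w(\cdot,k)|$ over the ellipsoid tends to $4/\pi$ for each $k\ne0$. Hence $\sup Z\ge\exp(4t\sigma(\mathcal K)/\pi)$. Letting $\rho\to0$ completes the proof of Theorem 1.

\emph{Slicing with the exact kernel.} Condition (\ref{A}) remains necessary if each slice is replaced by $G_\epsilon$. Here we take $V$ continuous and polynomially bounded, and $H$ a self-adjoint extension from the Schwartz space.

The Hermite expansion shows that $U_\epsilon^*\Op(f)U_\epsilon$ is differentiable in trace norm. So, uniformly in $z$,
\begin{equation}
\epsilon^{-1}\left[\langle G_\epsilon(\cdot,z),f\rangle-f(z)\right]\to p\cdot\nabla_xf(z)+\mathcal N_x(f(x,p+\cdot)).
\end{equation}
The exact evolution preserves $\|W\|_2$, so Step 1 applies. It gives a compact set of $z$, of positive measure, on which $\liminf(\|G_\epsilon(\cdot,z)\|-1)/\epsilon$ is bounded. Testing with $0\le f\le1$ equal to one on this set shows that the negative part of $G_\epsilon$ is $O(\epsilon)$ along a sequence.

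As in Step 2, $|\mathcal N_x(\varphi)|\le C\sup\varphi$ whenever $\varphi\ge0$ and $\varphi(0)=0$. Take $\varphi=|\eta|^2+\eta^\alpha$ near the origin, with a multi-index $|\alpha|\ge3$, and apply this bound to $\varphi(\eta/r)$ as $r\to0$. This excludes derivatives of $\delta_0$ of order three or more. We recover (\ref{LK}) on a set of $x$ of positive measure, and Step 3 gives (\ref{A}).

In particular, for the quartic oscillator and any nonzero $W_0\in L^1$, no finite signed measure on paths has the products of exact Wigner kernels as its finite-dimensional distributions.

\section{The Exact Wigner Kernel of a Decaying Potential}

Different paths with the same endpoint can cancel. So $G_t$ might be a finite measure even when the path integral is not. We now show that for decaying potentials such cancellations cannot remove a divergence of the first-order term.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $V=\int e^{ik\cdot x}v(k)\,dk$ in the sense of distributions, with $v$ locally integrable, $V$ real, and}
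\begin{equation}\label{decay}
\int|V(x)|^2\jb x^{1-d}\,dx<\infty .
\end{equation}
\emph{If $d=1$, assume also $V\in L^1$. Let $H$ be any self-adjoint extension of $H_0+V$ from the Schwartz space, and fix $t>0$. The following are equivalent.}

\emph{(a) $G_t(\cdot,z')$ is a finite measure for all $z'$ in a set of positive measure.}

\emph{(b) There is a $C$ with $\|W(t)\|_1\le C\|W_0\|_1$ for all $W_0\in L^1\cap L^2$.}

\emph{(c) $v\in L^1$.}

\noindent\emph{Moreover, if $d\ge2$, then for every $z'$, with $e^{i\theta}\sigma=v\,dk$,}
\begin{equation}\label{born}
\|G_t(\cdot,z')\|\ge\int_0^t\gamma(x'+sp')\,ds .
\end{equation}

The Coulomb and Yukawa potentials in three dimensions satisfy the hypotheses and violate (c). So do square wells in every dimension. Their Wigner kernels have infinite total variation at every $t>0$, for almost every starting point.

Theorem 1 gives (c)$\Rightarrow$(b). Duality and the continuity of (\ref{G}) in $z'$ give (b)$\Rightarrow$(a). We will show that the integral in (\ref{born}) is finite whenever $G_t(\cdot,z')$ is a finite measure. Under (a), that integral is then bounded on a bounded set of $z'$ of positive measure. Integrating over this set and using (\ref{sin}) gives $\int\min(1,|k|)|v|\,dk<\infty$, which implies (c).

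The proof isolates the single scattering term by its singular support, as is done in linear transport theory \cite{CS}. It controls the remainder with fast wave packets, as in \cite{EW}.

\emph{The first-order term and the remainder.} Put $S(s)=e^{isH_0}U_s$, $S=S(t)$, $V_s=e^{isH_0}Ve^{-isH_0}$ and $\Pi=\Pi_{z'}$. Define $R$, as a form on Schwartz functions, by
\begin{equation}
S\Pi S^*=\Pi-i\int_0^t[V_s,\Pi]\,ds+R .
\end{equation}
Pull $G_t(\cdot,z')$ back by the free flow and move $z'$ to the origin. This preserves total variation. The three terms then give $\widetilde G=\delta_0+G^{(1)}+G^{\rm rem}$. The commutator is computed from (\ref{refl}), as in (\ref{conj}). For Schwartz $f$ supported in a compact set of nonzero momenta, it gives
\begin{equation}\label{G1}
\langle G^{(1)},f\rangle=\int_0^tds\int w(x'+sp',k)\,f(-sk/2,k/2)\,\sigma(dk).
\end{equation}
This measure lives on the cone $\mathcal C=\{(-sp,p):0<s<t,\ p\ne0\}$. The parametrization is one-to-one, so its total variation is the integral in (\ref{born}).

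For Schwartz $\psi$, put $I(\psi)=\int_0^t\|V_s\psi\|\,ds$. We have $\frac d{ds}S(s)^*\psi=iS(s)^*V_s\psi$. So $\|(S(s)-1)\psi\|=\|(S(s)^*-1)\psi\|\le I(\psi)$, and
\[
\langle\phi,(S-1)\psi\rangle=-i\int_0^t\langle V_s\phi,S(s)\psi\rangle\,ds .
\]
Replacing $S(s)$ by $1$ in this integral costs at most $I(\phi)I(\psi)$. Expanding $\langle S^*\phi,\Pi S^*\psi\rangle$ now gives
\begin{equation}\label{cook}
|\langle\phi,R\psi\rangle|\le\left[I(\phi)+I(\Pi\phi)\right]\left[I(\psi)+I(\Pi\psi)\right].
\end{equation}

\emph{The case $d\ge2$.} Take $\chi\in C_c^\infty((0,t)\times(\R^d\setminus\{0\}))$ with $|\chi|\le1$, and set
\begin{equation}
f_L(x,p)=\frac{L|p|}{\sqrt\pi}\int\chi(s,p)\,e^{-(1+L^2)|x+sp|^2}\,ds .
\end{equation}
Then $|f_L|\le1$ and $f_L(0)=0$. As $L\to\infty$, $f_L(-sp,p)\to\chi(s,p)$ on $\mathcal C$, and $f_L\to0$ off $\mathcal C$. It suffices to prove $\langle G^{\rm rem},f_L\rangle\to0$, because the supremum over $\chi$ then gives (\ref{born}).

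Write $e^{-L^2|x|^2}=\E\,e^{2iL\xi\cdot x}$, with $\xi$ a centered Gaussian of variance $1/2$. If $X$ is the position operator, then $\Op(e^{2iL\xi\cdot x}g)=e^{iL\xi\cdot X}\Op(g)e^{iL\xi\cdot X}$. Apply this to $g=\pi^{-1/2}|p|\chi(s,p)e^{-|x|^2}$. Its Hermite matrix $c_{mn}(s)$ decreases rapidly, uniformly in $s$. With $T$ the phase space translation by $z'$, we obtain
\begin{subequations}
\begin{gather}
\langle G^{\rm rem},f_L\rangle=2^dL\int_0^tds\sum_{m,n}c_{mn}(s)\,\E\langle\psi_n^-,R\psi_m^+\rangle,\\
\psi_m^\pm=Te^{isH_0}e^{\pm iL\xi\cdot X}h_m .
\end{gather}
\end{subequations}
Up to a sign, $\Pi$ exchanges $\psi_m^+$ and $\psi_m^-$, and these two vectors have the same law. By (\ref{cook}), it is enough to show that $L\,\E I(\psi_m^+)^2$ is bounded by a polynomial in $m$ and tends to zero.

For any fixed large $M$, free propagation of a boosted Hermite function gives
\begin{equation}
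\|V_u\psi_m^+\|^2\le C_m\int|V(y)|^2\jb{y-(u-s)L\xi}^{-M}dy,\qquad 0\le u\le t,
\end{equation}
with $C_m$ of polynomial growth. For $d\ge2$, the density of $\tau L\xi$, integrated against $L\,d\tau$ over $\R$, equals $c|y|^{1-d}$. Its convolution with $\jb y^{-M}$ is at most $C\jb y^{1-d}$. The Cauchy--Schwarz inequality in $u$ therefore gives
\begin{equation}\label{avg}
L\,\E I(\psi_m^+)^2\le C_m\int|V|^2\jb y^{1-d}\,dy .
\end{equation}
If $V$ is bounded with compact support, then $I(\psi_m^+)\le C\min(1,(L|\xi|)^{-1})$. In that case the left side of (\ref{avg}) is at most $CL^{-1/2}\E|\xi|^{-3/2}$, which tends to zero. Such potentials are dense in the norm defined by (\ref{decay}), and $I$ is subadditive in $V$. So the limit is zero in general.

This proves (\ref{born}). It also shows that whenever $\widetilde G$ is a finite measure, its restriction to $\mathcal C$ is exactly the first-order term.

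\emph{The case $d=1$.} The cone is now an open set, and we show that $G^{\rm rem}$ is integrable on it at large momenta. Here $v\in L^2\cap L^\infty$. An exponent $\alpha+$ means $\alpha+\delta$ with $\delta>0$ arbitrarily small. Let $S_n$ be the $n$th Dyson term of $S$ and let $R_j=\sum_{n\ge j}S_n$, so that
\begin{equation}\label{R}
R=R_2\Pi+\Pi R_2^*+R_1\Pi R_1^* .
\end{equation}
We estimate kernels in the momentum representation. The function $\Delta(p,q)=\jb{p^2-q^2}$ satisfies
\begin{equation}\label{ints}
\int\Delta^{-1+}dq\lesssim\jb p^{-1+},\qquad\int\Delta^{-\alpha}dq\lesssim\jb p^{-1}\quad(\alpha>1).
\end{equation}

Write $U_t-e^{-itH_0}$ as the inverse Laplace transform of the resolvent Born series along $\zeta=\lambda+iy$. Each internal momentum integral contributes at most $\|v\|_\infty\int|u^2/2-\zeta|^{-1}du\lesssim|\zeta|^{-1/2+}$. So the series converges geometrically for a large fixed $y$. The two external factors are bounded by a constant times $\jb{\lambda-p^2/2}^{-1}\jb{\lambda-q^2/2}^{-1}$. Splitting the $\lambda$ integral at $|\lambda|=\min(p^2,q^2)/4$ gives
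\begin{equation}\label{tails}
|R_1|\lesssim\Delta^{-1+},\qquad|R_j|\lesssim\jb{\min(|p|,|q|)}^{1-j+}\Delta^{-1+}\quad(j=2,3).
\end{equation}
For the first two terms, doing the time integrals gives
\begin{subequations}\label{S12}
\begin{gather}
|S_1(p,q)|\lesssim|v(p-q)|/\Delta(p,q),\\
|S_2(p,q)|\lesssim\frac1{\Delta(p,q)}\int|v(p-u)v(u-q)|\Big[\frac1{\Delta(p,u)}+\frac1{\Delta(u,q)}\Big]du .\label{S2}
\end{gather}
\end{subequations}

Divide the set $|p-q|\ge L$ into region I, where $|p|,|q|\ge L/4$, and the remaining region II, where $\Delta\gtrsim\max(p^2,q^2)$. Equations (\ref{ints})--(\ref{S12}) give the $L^2$ bounds
\begin{equation}
\|S_1\|_{\rm I}\lesssim L^{-1/2},\qquad\|S_1\|_{\rm II}+\|R_2\|_{\rm II}+\|R_3\|_{\rm I}\lesssim L^{-3/2+}.
\end{equation}
For $S_2$ on region I, the two terms of (\ref{S2}) are symmetric. The Cauchy--Schwarz inequality in $u$ gives
\begin{equation}
\|S_2\|_{\rm I}^2\lesssim L^{-1+}\iint_{\rm I}dp\,dq\int\frac{|v(p-u)|^2|v(u-q)|^2}{\Delta(p,q)^2\,\Delta(u,q)}\,du .
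\end{equation}
Where $|u-q|\ge L/2$, bound $v(p-u)$ by its supremum and integrate over $p$. Elsewhere $|p-u|\ge L/2$. There, bound $v(u-q)$ by its supremum, use $\Delta(u,q)^{-1}\lesssim[\Delta(p,q)/\Delta(p,u)]^{1-\delta}$, and integrate over $q$. In both cases the triple integral is at most a constant times
\begin{equation}
\|v\|_2^2\sup_{|k|\ge L/2}\int_{|q|\ge L/4}\jb q^{-1}\jb{k(2q+k)}^{-1+}dq\lesssim L^{-2+}.
\end{equation}
The last step is H\"older's inequality, with an exponent close to one on the second factor. So $R_2$ has norm $O(L^{-3/2+})$ on both regions. The kernel $R_1$ has this bound on II and has norm $O(L^{-1/2})$ on I.

By Plancherel's theorem, the $L^2$ norm of $G^{\rm rem}$ over momenta of size at least $L$ is a constant times that of $R(p,q)$ over $|p+q-2p'|\ge2L$. Since $\Pi$ reflects momenta about $p'$, the first two terms of (\ref{R}) contribute $O(L^{-3/2+})$.

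The third term is bounded by $\int|R_1(p,u)||R_1(q,2p'-u)|\,du$, and in one of these two factors the arguments differ by at least $L$. We estimate that factor in $L^2$ and the other in operator norm. By (\ref{ints}), (\ref{tails}) and Schur's test, the kernel $|R_1|$ defines a bounded operator. Its norm is $O(L^{-1+})$ when its second argument is restricted to size at least $L/8$. This restriction holds when the factor estimated in $L^2$ lies in region I and $L\ge16|p'|$. Region II thus contributes $O(L^{-3/2+})$, and region I contributes $O(L^{-1/2}L^{-1+})$. Hence
\begin{equation}
\|G^{\rm rem}\|_{L^2(|p|\ge L)}\lesssim L^{-3/2+}.
\end{equation}

The part of $\mathcal C$ with $L\le|p|\le2L$ has area $O(L^2)$. The $L^1$ norm of $G^{\rm rem}$ there is $O(L^{-1/2+})$, which is summable over dyadic $L$. So if $\widetilde G$ is a finite measure, (\ref{G1}) has finite variation at large $|k|$. It also has finite variation at bounded $|k|$, because $v$ is bounded. This completes the proof of Theorem 2.

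\section{Conclusion}

We have found the exact range of continuous potentials for which the sliced Wigner path integral is an ordinary signed integral on every time interval. It is given by (\ref{A}) and (\ref{B}), whatever the Gaussian widths. In this range, the term-by-term agreement found in \cite{MP} becomes, at zero width, an equality of finite measures with an absolutely convergent expansion. Outside it, the total variation of the slices diverges on some time interval for every nonzero integrable initial distribution. For Coulomb and square well potentials, the exact kernel itself has infinite variation, so no other slicing or resummation can turn it into a finite measure.

These statements concern total variation. They do not exclude convergence of the slices as distributions, or numerical methods that cancel opposite weights during the evolution. Two questions remain open. The first is whether Theorem 2 has a counterpart for potentials that do not decay. The second is whether the unboundedness on $L^1$ is already attained on Wigner functions of density matrices.

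\begin{thebibliography}{99}
\bibitem{Wigner} E. Wigner, Phys. Rev. \textbf{40}, 749 (1932).
\bibitem{Sels} D. Sels, F. Brosens and W. Magnus, \emph{Wigner distribution functions for complex dynamical systems: a path integral approach}, arXiv:1207.6909.
\bibitem{Marinov} M. S. Marinov, Phys. Lett. A \textbf{153}, 5 (1991).
\bibitem{MP} J. A. Magpantay and C. U. M. Perez, \emph{Path Integral Solutions to the Distributions of Statistical Mechanics}, arXiv preprint (August 2016).
\bibitem{Cameron} R. H. Cameron, J. Math. and Phys. \textbf{39}, 126 (1960).
\bibitem{Maslov} V. P. Maslov and A. M. Chebotarev, J. Sov. Math. \textbf{13}, 315 (1980).
\bibitem{Bertrand} J. Bertrand and G. Rideau, Lett. Math. Phys. \textbf{7}, 327 (1983).
\bibitem{Combe} Ph. Combe, F. Guerra, R. Rodriguez, M. Sirugue and M. Sirugue-Collin, Physica A \textbf{124}, 561 (1984).
\bibitem{Wagner} W. Wagner, \emph{A random cloud model for the Wigner equation}, WIAS Preprint 2083 (2015).
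\bibitem{Shao} S. Shao and Y. Xiong, \emph{Branching random walk solutions to the Wigner equation}, arXiv:1907.01897.
\bibitem{Lim} S. Limkumnerd and P. Phanthaphanitkul, \emph{Weighted Phase-Space Paths for Exact Wigner Dynamics}, arXiv:2605.05764.
\bibitem{NT} F. Nicola and S. I. Trapasso, \emph{On the pointwise convergence of the integral kernels in the Feynman--Trotter formula}, arXiv:1904.12531.
\bibitem{Royer} A. Grossmann, Commun. Math. Phys. \textbf{48}, 191 (1976); A. Royer, Phys. Rev. A \textbf{15}, 449 (1977).
\bibitem{DK} I. Daubechies and J. R. Klauder, J. Math. Phys. \textbf{26}, 2239 (1985).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I and II (Academic Press, 1972, 1975).
\bibitem{Faraut} J. Faraut, Ann. Inst. Fourier \textbf{20} (1), 235 (1970).
\bibitem{CS} M. Choulli and P. Stefanov, Osaka J. Math. \textbf{36}, 87 (1999).
\bibitem{EW} V. Enss and R. Weder, J. Math. Phys. \textbf{36}, 3902 (1995).
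\end{thebibliography}

\end{document}
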